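\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Kb}{\overline{\mathbb{K}}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title{Quantum groups over $\mathbb{C}((\hbar))$ and the quantization conjecture for Belavin--Drinfeld cohomologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

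\begin{document}
\maketitle

\begin{abstract}
Kadets, Karolinsky, Pop and Stolin classified the non-triangular Lie bialgebra structures on $\g(\KK)$, where $\g$ is simple and $\KK=\CC((\hbar))$, by Belavin--Drinfeld cohomologies. We carry this classification over to the Hopf algebras themselves. We prove that for semisimple groups the Etingof--Kazhdan functor remains fully faithful after $\hbar$ is inverted: every homomorphism between quantized function algebras over $\KK$ comes from a unique homomorphism of Poisson groups. The triangular case and non-split groups are included, and the image of the functor is described intrinsically. We then show that the quantization conjecture of the same authors is false as stated, because the quantum Belavin--Drinfeld cohomology is always trivial, and we prove a corrected form of it for all semisimple Lie algebras.
\end{abstract}

\section{Introduction}

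Quantum groups were introduced by Drinfeld \cite{D1} and Jimbo \cite{J} as deformations of enveloping algebras. This paper concerns their classification when the Lie algebra being deformed is simple or, more generally, semisimple.

Put $\OO=\CC[[\hbar]]$ and $\KK=\CC((\hbar))$. A quantum group over a complex Lie algebra $\g$ is a topologically free Hopf $\OO$-algebra $U$ with $U/\hbar U\cong U(\g)$. Etingof and Kazhdan \cite{EK1,EK2} constructed an equivalence $\widehat Q$ from Lie bialgebras over $\OO$ whose cobracket vanishes modulo $\hbar$ to quantum groups. For semisimple $\g$, a quantum group therefore amounts to such a cobracket $\delta$ on $\g(\OO)$.

Kadets, Karolinsky, Pop and Stolin \cite{KKPS} proposed to classify these cobrackets over $\KK$. For simple $\g$ the classical double is $\g(\KK[\varepsilon])$ with $\varepsilon^2=0$ (Case I, the triangular case), $\g(\KK)\oplus\g(\KK)$ (Case II), or $\g(\KK[\sqrt{\hbar}])$ (Case III). Their main theorem identifies the gauge equivalence classes in Cases II and III with the Belavin--Drinfeld cohomologies and their twisted versions. The orthogonal and symplectic algebras were treated in \cite{KKPS2}. Pianzola and Stolin \cite{PS} interpreted the theory through Galois cohomology and proved the first conjecture of \cite{KKPS}. Karolinsky, Pianzola and Stolin \cite{KPS} completed the twisted case and described the structures over $\OO$ by double cosets. More general base fields and rings were studied by Alsaody and Pianzola \cite{AP}.

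Over $\KK$, all these results are statements about Lie bialgebras. The equivalence $\widehat Q$ applies only to maps defined over $\OO$, so it does not say what gauge equivalence over $\KK$ means for Hopf algebras. The second conjecture of \cite{KKPS}, the quantization conjecture, addresses this point. It predicts a natural correspondence between the classical cohomology and a quantum one.

Our aim is to prove the classification on the quantum side. Let $G$ be a connected semisimple $\KK$-group and $\delta$ a Lie bialgebra structure on $\Lie G$. We call $\delta$ \emph{small} if its coefficients have positive valuation in some Chevalley basis over $\Kb$. The cobracket of a quantum group is small, and every cobracket becomes small after multiplication by a power of $\hbar$. To a small $\delta$ we attach a Hopf $\KK$-algebra $\KK_\delta[G]$. If $\delta$ comes from a quantum group $U$ and $G$ is simply connected, it is the algebra of matrix coefficients of $U$ with $\hbar$ inverted. Our main result, Theorem \ref{main}, is a natural bijection
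\[
\Hom_{\mathrm{Poisson}}\bigl((G',\delta'),(G,\delta)\bigr)\ \cong\ \Hom_{\mathrm{Hopf}}\bigl(\KK_\delta[G],\KK_{\delta'}[G']\bigr).
\]
No integrality or continuity is required of the maps on either side.

Theorem \ref{image} characterizes the algebras $\KK_\delta[G]$ among all Hopf $\KK$-algebras, so that we obtain an anti-equivalence of categories. In Theorem \ref{class} we deduce the classification of quantum groups over $\KK$ up to Hopf algebra isomorphism. In Cases II and III the invariants are explicit. In Case I the quantum problem is shown to be equivalent to the classical one, which contains the classification of Frobenius subalgebras, and we give no list.

In the last section we turn to the quantization conjecture. Theorem \ref{trivial} shows that the quantum cohomology defined in \cite{KKPS} has one element for every finite-dimensional Lie algebra. The conjecture therefore fails for $sl(3)$, whatever the gauge group. Theorem \ref{corrected} shows that after the quantum group is completed with respect to its finite-dimensional representations, the classical cohomology is recovered for all semisimple $\g$ and all gauge groups.

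The proofs rest on two observations. First, the series of Enriquez and Etingof \cite{EE} which recovers a classical $r$-matrix from a quantum one has the same sum for all lattices in which it converges. Second, the invariant theory of Mumford \cite{Mu}, Luna \cite{Lu} and Kempf--Ness \cite{KN} produces a lattice in which a given Hopf algebra map is integral. The universal twist was used outside the formal setting by Etingof and Gelaki \cite{EG} for unipotent groups, and recently by Gelaki \cite{Ge} for solvable groups. For the Drinfeld--Jimbo quantum groups, embeddings and automorphisms were studied by other methods in \cite{Br,NT}.

\section{Quantization of Lie bialgebra structures on $\g(\KK)$}\label{quant}

Throughout, $F$ is a finite extension of $\KK$ inside $\Kb$, which we enlarge when necessary. It is Galois over $\KK$ and has the form $\CC((\pi))$. We put $\OO_F=\CC[[\pi]]$. Let $|\cdot|$ be the $\hbar$-adic absolute value on $\Kb$. For a complex vector space $W$ and $x\in W(\Kb)=W\otimes\Kb$, let $\|x\|$ be the largest absolute value of a coordinate of $x$ in a basis of $W$.

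An \emph{$r$-matrix} is a solution of $\mathrm{CYB}(r)=0$ for which $t=r+r^{21}$ is invariant. We allow $t=0$. It defines the cobracket $\partial r(a)=[a\otimes1+1\otimes a,r]$. Undeformed coproducts are denoted by $\Delta_0$.

Let $B$ be an associative algebra and $x=\sum a_i\otimes b_i\in B\otimes B$. A \emph{monomial} of degree $d$ in $x$ is obtained by arranging the $2d$ tensor factors of $d$ copies of $x$ into two ordered products, as in $\sum a_ia_jb_i\otimes b_j$. A \emph{universal series} is a formal sum of monomials with complex coefficients. Its terms commute with algebra homomorphisms.

Fix a Drinfeld associator $\Phi$. We use the following known results, in which $\fa$ is free of finite rank over $\OO_F$ and all algebras are $\pi$-adically completed.

\begin{enumerate}
\item[(Q1)] \cite[Theorems 1.2 and 2.1]{EK2}. The functor $\widehat Q$ is an equivalence from Lie bialgebras over $\OO_F$ with $\delta\equiv0\pmod\pi$ to quantum groups over $\OO_F$. The module underlying $\widehat Q(\fa,\delta)$ is $S(\fa)$, and $\widehat Q(\varphi)=S(\varphi)$. The structure maps are series whose term of degree $d$ is a universal tensor expression in the bracket and $d$ cobrackets. The terms of degree zero are those of $U(\fa)$.

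\item[(Q2)] \cite[Sections 3 and 6]{EK1}, \cite[Section 1.4]{EK2}. There is a universal series $J(x)=1+x/2+\dots$ with the following property. If $r\in\pi\,\fa\otimes\fa$ is an $r$-matrix, then $J=J(r)$ satisfies $(\varepsilon\otimes1)J=(1\otimes\varepsilon)J=1$ and
\begin{equation}\label{twist}
\Phi(t_{12},t_{23})\,(\Delta_0\otimes1)(J)\,J_{12}=(1\otimes\Delta_0)(J)\,J_{23}.
\end{equation}
The algebra $U(\fa)$ is a quasitriangular Hopf algebra with
\[
\Delta_r=J^{-1}\Delta_0J,\qquad R(r)=J_{21}^{-1}e^{t/2}J=1+r+\dots
\]

\item[(Q3)] \cite[Section 1.5]{EK2}. There is an isomorphism $\theta:\widehat Q(\fa,\partial r)\to(U(\fa),\Delta_r)$. It is the embedding into the quantized double followed by the projection from the double to $\fa$ defined by $r$. In particular, it is a series in $r$ whose terms are tensor expressions in $r$ and the bracket, and whose constant term is the identity.

\item[(Q4)] \cite[Section 3]{EE}. For a matrix algebra $B$ over $\OO_F$, the map $r\mapsto R(r)$ is a bijection from the solutions of the classical Yang--Baxter equation in $\pi B\otimes B$ to the solutions of the quantum one in $1+\pi B\otimes B$.
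\end{enumerate}

As noted in \cite{EE}, the universal series $R(x)-1=x+\dots$ has an inverse $D$ under substitution, and $D$ is again a universal series. If $\Lambda$ is an $\OO_F$-lattice in a finite-dimensional $F$-space $V$, we call $x\in\End(V)^{\otimes2}$ \emph{small for $\Lambda$} if $x\in\pi\End(\Lambda)^{\otimes2}$.

\begin{lem}\label{inverse}
Suppose that $x$ is small for some lattice. Then $J(x)$ and $R(x)$ converge, and $x=D(R(x)-1)$. If $R(x)-1$ is small for another lattice $\Lambda$, then so are $x$ and $J(x)-1$.
\end{lem}

\begin{proof}
If $y$ is small for a lattice $\Lambda$, a monomial of degree $d$ in $y$ lies in $\pi^d\End(\Lambda)^{\otimes2}$. This gives the first assertion. The terms of the series $D(R(x)-1)$, and the topology in which they are summed, do not depend on a lattice. Estimating these terms in $\Lambda$ gives the second assertion.
\end{proof}

From now on $\g$ and $\g'$ are complex semisimple Lie algebras. Whitehead's lemmas have two standard consequences. Representations of $\g$ on $\OO_F^n$ which agree modulo $\pi$ are isomorphic. A Lie algebra structure on $\OO_F^n$ with reduction $\g$ is isomorphic to $\g(\OO_F)$.

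Every Lie bialgebra structure on $\g(\Kb)$ is $\delta=\partial\rho$ for a unique skew tensor $\rho$. It is also given by an $r$-matrix $r=\rho+\frac12\sum\kappa_i\Omega_i$, where the $\Omega_i$ are the Casimir elements of the simple factors and the $\kappa_i^2$ are complex quadratic forms in $\rho$. Hence $\|r\|=\|\rho\|=\|\delta\|$.

A \emph{natural series} in $\delta$ (or in $r$) is a formal sum $\sum_{d\ge0}P_d$, where $P_d$ is an $\Aut(\g)$-equivariant complex polynomial map, homogeneous of degree $d$, with values in a finite-dimensional subspace of the target. We also use natural series in $(\delta,\delta')$ whose terms depend polynomially on a linear map $\varphi:\g'\to\g$. These are required to be equivariant under $\Aut(\g)\times\Aut(\g')$. The next lemma is an equivariant version of Drinfeld's rigidity argument \cite{D2}.

\begin{lem}\label{natural}
There are natural series $T(\delta)$, $w(r)$ and $E(\varphi,\delta,\delta')$, with values in $U(\g)^{\otimes2}$, $U(\g)$ and $\Hom(\g',U(\g))$ and with constant terms $1$, $1$ and $\varphi$, such that the following holds for Lie bialgebra structures of norm less than $1$.

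(i) $\widehat Q(\g(\OO_F),\delta)$ is identified with the algebra $U_\delta=U(\g)[[\pi]]$ with the coproduct $\Delta_\delta=T^{-1}\Delta_0T$.

(ii) If $r$ is an $r$-matrix for $\delta$, then $\Ad w(r)$ is an isomorphism from $U_\delta$ to $(U(\g)[[\pi]],\Delta_r)$.

(iii) For a morphism $\varphi:(\g'(\OO_F),\delta')\to(\g(\OO_F),\delta)$, the restriction of $\widehat Q(\varphi):U_{\delta'}\to U_\delta$ to $\g'$ is $E(\varphi,\delta,\delta')$. It equals $\varphi$ if $\varphi$ is an isomorphism.
\end{lem}

\begin{proof}
The adjoint module $U(\g)^{\otimes k}$ is locally finite, so its first and second cohomology vanish. Since $\Aut(\g)$ is reductive, there is an equivariant linear operator $\eta$ on $1$-cochains and $2$-cochains such that $d\eta(z)=z$ for every cocycle $z$.

We first construct a series $\iota_\delta=\mathrm{id}+\iota_1+\dots:\g\to S(\g)$ which is a Lie homomorphism for the product of (Q1). If $\iota_1,\dots,\iota_{n-1}$ are known, the equation in degree $n$ reads $d\iota_n=z_n$. Here $z_n$ is an equivariant polynomial of degree $n$ in $\delta$, and it is a $2$-cocycle whenever $\delta$ is a Lie bialgebra structure. Put $\iota_n=\eta(z_n)$. Then $\iota_\delta$ is a natural series. By the rule $a^m\mapsto\iota_\delta(a)^m$ it extends to an algebra isomorphism $\tilde\iota_\delta:U(\g)[[\pi]]\to\widehat Q(\g(\OO_F),\delta)$. On elements of bounded degree, $\tilde\iota_\delta$ and its inverse are natural series.

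The transported coproduct and the map $\theta\tilde\iota_\delta$ restrict to Lie homomorphisms on $\g$. They are natural series with constant terms $\Delta_0$ and $\mathrm{id}$. Each can be conjugated to its constant term one degree at a time, by applying $\eta$ to the first nonzero correction, which is a $1$-cocycle. This produces $T$ and $w$. Finally put $E=\tilde\iota_\delta^{-1}S(\varphi)\iota_{\delta'}$. If $\varphi$ is an isomorphism, equivariance gives $S(\varphi)\iota_{\delta'}=\iota_\delta\varphi$.
\end{proof}

We fix these series, with one choice for each isomorphism class of $\g$.

\begin{defn}
A \emph{pair} $(G,\delta)$ over $\KK$ is a connected semisimple $\KK$-group with a Lie bialgebra structure on $\Lie G$, or equivalently a semisimple Poisson group. A morphism of pairs is a homomorphism whose differential respects the cobrackets. A \emph{model} of $(G,\delta)$ is an isomorphism $\Lie G\otimes\Kb\cong\g(\Kb)$ under which $\|\delta\|<1$. The pair is \emph{small} if it has a model.
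\end{defn}

A model is defined over some $F$ and identifies $G_F$ with the base change of a complex group, which we also denote by $G$. Two models differ by an element of $\Aut(\g)(\Kb)$, and a Galois conjugate of a model is a model. Hence the terms of $T(\delta)$ are well-defined $\KK$-rational elements of $U(\Lie G)^{\otimes2}$. Their sum converges on every tensor product of two $G$-modules and defines $T\in(\KK[G]^{\otimes2})^*$. In the same way, the operators by which $w(r)$ and $J(r)$ act do not depend on the model.

\begin{defn}
For a small pair, $\KK_\delta[G]$ is the coalgebra $\KK[G]$ with the product whose transpose is $\Delta_\delta=T^{-1}\Delta_0T$.
\end{defn}

The same definitions apply over $F$ and commute with extension of scalars. In a model, $F_\delta[G]$ is spanned by the matrix coefficients of the $U_\delta$-modules $V(\OO_F)$, where $V$ runs over the complex $G$-modules. Up to isomorphism this class of modules is closed under tensor products and duals. Thus $\KK_\delta[G]$ is a Hopf algebra. It is generated as an algebra by the coefficients of any faithful self-dual module.

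Let $U$ be a quantum group over $\g$, and let $\delta$ be the corresponding cobracket on $\g(\OO)$. The \emph{generic fibre} of $U$ is the $\KK$-span of the matrix coefficients of the $U$-modules which are free of finite rank over $\OO$. By the above it is $\KK_\delta[G]$, with $G$ simply connected.

\section{Invariants and integral models}

Let $M$ be a connected complex reductive group and $W$ a finite-dimensional $M$-module. We begin with a form of semistable reduction (cf.\ \cite[Section 5]{Mu}).

\begin{lem}\label{ssr}
If $x\in W(\Kb)$ and $|p(x)|\le1$ for all $p\in\CC[W]^M$, then $\|mx\|\le1$ for some $m\in M(\Kb)$.
\end{lem}

\begin{proof}
Let $x\in W(F)$, and let $B$ be the image of $\OO_F[W]$ in $F[M]$ under the orbit map. It is a domain. By reductivity $B^M$ is the image of $\OO_F[W]^M$, which is $\OO_F$. Hence $\pi^{-1}\notin B$, and $\mathrm{Spec}\,B$ has a closed point in its special fibre. The orbit of $x$ is open and dense in $\mathrm{Spec}\,B$, so there is a one-dimensional integral subscheme through this point whose generic point lies in the orbit. Since $\OO_F$ is complete, its local ring at the closed point is finite over $\OO_F$. This gives a point of the orbit with integral coordinates.
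\end{proof}

We need to compare $M$ with a reductive subgroup $M_0$ acting on a subspace $W_0\subset W$, in two situations.

\begin{enumerate}
\item[(A)] $M'\subset M$ is a connected semisimple subgroup, $M_0$ is the identity component of its centralizer, and $W_0=W^{M'}$.
\item[(B)] $M=GL(V)$, $M_0=G$ is a connected semisimple subgroup, $W=\End(V)^{\otimes2}$, and $W_0=\g\otimes\g$.
\end{enumerate}

A vector is \emph{semistable} if some homogeneous invariant of positive degree does not vanish on it, or equivalently if the closure of its orbit does not contain $0$. In situation (A) the next lemma is due to Luna \cite{Lu}.

\begin{lem}\label{luna}
In both situations, an $M_0$-semistable vector $y\in W_0$ is $M$-semistable.
\end{lem}

\begin{proof}
Choose a maximal compact subgroup of $M$ containing one of $M'$ in (A), or one of $G$ in (B). Choose an invariant Hermitian form on $W$, induced from $V$ in (B). Then $\Lie M=\Lie M_0\oplus\mathfrak p$ with $\mathfrak pW_0\perp W_0$. Indeed, in (A) we take for $\mathfrak p$ the sum of the nontrivial $M'$-isotypic components. In (B) we take $\mathfrak p=\g^\perp$ and use $[\mathfrak p,\g]\subset\mathfrak p$.

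Let $y_1\ne0$ have minimal length in the closure of $M_0y$. Then $\langle\xi y_1,y_1\rangle=0$ for $\xi\in\Lie M_0$, and hence for all $\xi\in\Lie M$. By the theorem of Kempf and Ness \cite{KN}, $y_1$ has minimal length in $My_1$, so it is $M$-semistable. Invariants take the same values at $y$ and $y_1$.
\end{proof}

\begin{prop}\label{perturb}
In situation (A) or (B), let $x\in W(\Kb)$ and $x^0\in W_0(\Kb)$ satisfy
\begin{equation}\label{close}
\|zx-zx^0\|<\max(1,\|zx^0\|)\qquad\text{for all }z\in M_0(\Kb).
\end{equation}
If $\|mx\|\le1$ for some $m\in M(\Kb)$, then $\|zx\|\le1$ for some $z\in M_0(\Kb)$.
\end{prop}

\begin{proof}
Let $p_i$ be homogeneous generators of $\CC[W_0]^{M_0}$ of positive degree, and put $\nu=\max|p_i(x^0)|^{1/\deg p_i}$ (zero if there are none). If $\nu\le1$, Lemma \ref{ssr} gives $z$ with $\|zx^0\|\le1$, and \eqref{close} finishes the proof.

Suppose that $\nu>1$, and choose $b\in\Kb$ with $|b|=\nu$. Lemma \ref{ssr} gives $z$ such that $y=zx^0/b$ is integral. Some $p_i(y)$ is a unit, so the reduction $\bar y\in W_0$ is $M_0$-semistable. By Lemma \ref{luna}, $p(\bar y)\ne0$ for a homogeneous $M$-invariant $p$ of positive degree. By \eqref{close}, $zx/b$ is integral and has the same reduction. Hence $|p(x)|=\nu^{\deg p}>1$. This contradicts $|p(x)|=|p(mx)|\le1$.
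\end{proof}

Our first application is classical. We use the same letter for a homomorphism and its differential.

\begin{lem}\label{compatible}
Let $\varphi:(G',\delta')\to(G,\delta)$ be a morphism of small pairs. For every model of $(G',\delta')$ there is a model of $(G,\delta)$ in which $\|\varphi\|\le1$.
\end{lem}

\begin{proof}
Start with any model of $(G,\delta)$, and choose $a\in\Kb$ with $\max(\|\delta\|,\|\delta'\|)<|a|<1$. By Whitehead's lemma, the variety of homomorphisms $\g'\to\g$ is a finite union of open $G$-orbits. After changing the identification of $\Lie G$ with $\g(\Kb)$ by an element of $G(\Kb)$, we may therefore assume that $\varphi$ is defined over $\CC$. Now $x=\rho/a$ is only $G(\Kb)$-conjugate to an integral tensor.

Since $\varphi$ respects the cobrackets, $x^0=(\rho-\varphi^{\otimes2}\rho')/a$ is invariant under $M'=\varphi(G')$. The difference $x-x^0$ has norm less than $1$ and is fixed by the centralizer of $M'$. Proposition \ref{perturb}, with $M=G$, gives an element $z$ of this centralizer with $\|z\rho\|\le|a|$. Changing the identification by $z$ does not affect $\varphi$.
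\end{proof}

\section{Homomorphisms of quantum groups over $\KK$}

Let $\varphi:(G',\delta')\to(G,\delta)$ be a morphism of small pairs, and choose models as in Lemma \ref{compatible}. The pull-backs of a $G$-module $V(\OO_F)$ along $\widehat Q(\varphi)$ and along $\varphi$ agree modulo $\pi$. They are therefore isomorphic, and the first one is a $G'$-module. So the transpose of $\widehat Q(\varphi)$ is a Hopf algebra map
\[
\varphi^\sharp:F_\delta[G]\longrightarrow F_{\delta'}[G'].
\]
This map is determined by the action of $E(\varphi,\delta,\delta')$ on $G$-modules. The terms of $E$ do not depend on the models, so neither does $\varphi^\sharp$. For the same reason $\varphi\mapsto\varphi^\sharp$ commutes with the Galois action, and $\varphi^\sharp$ is defined over $\KK$. Applying Lemma \ref{compatible} twice shows that the construction respects composition. If $\varphi$ is an isomorphism, Lemma \ref{natural}(iii) shows that $\varphi^\sharp$ is the ordinary pull-back of functions.

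\begin{thm}\label{main}
Let $(G,\delta)$ and $(G',\delta')$ be small pairs over $\KK$. Every Hopf algebra homomorphism $f:\KK_\delta[G]\to\KK_{\delta'}[G']$ equals $\varphi^\sharp$ for a unique morphism $\varphi:(G',\delta')\to(G,\delta)$.
\end{thm}

\begin{proof}
It suffices to prove existence over some $F$ and uniqueness over every $F$. Indeed, uniqueness then shows that $\varphi$ is Galois invariant.

\smallskip
\textit{Step 1. Uniqueness.} Let $p:\End(\g)\to\g$ be an $\Aut(\g)$-equivariant left inverse of $\ad$. The map $\varphi^\sharp$ makes the adjoint module of $G$ a $G'$-module, so it determines
\[
\psi=p\circ\ad\circ E(\varphi,\delta,\delta')=\varphi+\sum_{d\ge1}P_d(\varphi,\delta,\delta').
\]
Solving recursively in the degree $d$, we obtain a natural series
\[
\varphi=\psi+\sum_{d\ge1}P'_d(\psi,\delta,\delta').
\]
This identity holds in any models with $\|\varphi\|\le1$. Its terms do not depend on the models. Hence $\varphi^\sharp$ determines $\varphi$.

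\smallskip
\textit{Step 2. A model adapted to $f$.} Fix a model of $(G',\delta')$ and put $U'=U_{\delta'}\subset F[G']^*$. We claim that $(G,\delta)$ has a model in which $f^*(U')$ preserves the lattice $\g(\OO_F)$ of the adjoint module $V=\Lie G\otimes F$.

Start with any model and choose $a$ with $\max(\|\delta\|,\|\delta'\|)<|a|<1$. Choose an $r$-matrix $r$ for $\delta$, and write $w$, $J$, $R$ for $w(r)$, $J(r)$, $R(r)$. The algebra map $\alpha=\Ad w\circ f^*$ intertwines $\Delta_{\delta'}$ with $\Delta_r$. It makes $V$ a $G'$-module, which we identify with $V_0(F)$ for a complex $G'$-module $V_0$. We measure tensors on $V$ in a basis of $V_0$.

Let $\beta:V\otimes V\to V$ be the Lie bracket and $\Omega\in V\otimes V$ the tensor dual to the Killing form. Consider the triple of tensors
\[
x=\bigl(a^{-1}(R-1),\ \beta J,\ J^{-1}\Omega\bigr).
\]
It is integral in a basis given by the initial model. So $\|mx\|\le1$ for some $m\in M(\Kb)$, where $M=GL(V_0)$.

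For $u\in F[G]^*$ we have
\[
R\Delta_r(u)=\Delta_r^{\mathrm{op}}(u)R,\qquad \beta J\Delta_r(u)=u\beta J,\qquad \Delta_r(u)J^{-1}\Omega=\varepsilon(u)J^{-1}\Omega .
\]
Let $T'$ be the operator by which $T(\delta')$ acts on $V_0(F)^{\otimes2}$. If $u=\alpha(g)$ with $g\in G'$, then $\Delta_r(u)$ acts as $T'^{-1}(g\otimes g)T'$. Hence
\[
x^0=(x_1,x_2,x_3)=\bigl(a^{-1}(T'_{21}RT'^{-1}-1),\ \beta JT'^{-1},\ T'J^{-1}\Omega\bigr)
\]
is invariant under the image $M'$ of $G'$ in $M$, and we are in situation (A). We have
\[
x=\bigl((T'_{21})^{-1}x_1T'+a^{-1}((T'_{21})^{-1}T'-1),\ x_2T',\ T'^{-1}x_3\bigr).
\]
For $z\in M_0(\Kb)$ the operator $z\otimes z$ commutes with $T'$, so the same formula expresses $zx$ through $zx^0$. Since $\|T'-1\|\le\|\delta'\|$, we get
\[
\|zx-zx^0\|\le\max\bigl(\|\delta'\|\,\|zx^0\|,\ \|\delta'\|/|a|\bigr),
\]
which implies \eqref{close}. Proposition \ref{perturb} gives $z\in M_0(F)$, after enlarging $F$, such that $x$ is integral for the lattice $\Lambda=z^{-1}V_0(\OO_F)$. This lattice is stable under $\alpha(U')$.

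Now $R-1$ is small for $\Lambda$. By Lemma \ref{inverse}, so are $(\ad\otimes\ad)(r)$ and $J-1$. It follows that $\beta$ and $\Omega$ are integral for $\Lambda$. Thus $\Lambda$ is a Lie algebra over $\OO_F$ whose Killing form is unimodular. Its reduction is semisimple, and therefore $\Lambda\cong\g(\OO_F)$. Applying $p\otimes p$, we see that $\|r\|<1$ under this identification, so it is a model. In this model $w$ is a unit of $U(\g)[[\pi]]$. Hence $\Lambda$ is stable under $f^*(U')=w^{-1}\alpha(U')w$, as claimed.

\smallskip
\textit{Step 3. The map $f$ is integral.} We work in the new model. Put $\mathcal A=\CC[G]\otimes\OO_F\subset F_\delta[G]$, and define $\mathcal A'$ similarly. These are subalgebras with reductions $\CC[G]$ and $\CC[G']$. An element of $F[G']$ lies in $\mathcal A'$ exactly when its values on $U'$ are integral.

Since $f^*$ respects coproducts, $f^*(U')$ preserves $\Lambda^{\otimes n}$ for the action given by the iterated coproduct $\Delta_\delta$. This action is conjugate to the usual one by an automorphism of $\Lambda^{\otimes n}$ built from $T$. Every irreducible module of the adjoint group $G_{\ad}$ is a direct summand of some $\g^{\otimes n}$. Therefore $f(\CC[G_{\ad}]\otimes\OO_F)\subset\mathcal A'$.

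Let $y\in\CC[G]$ be a coefficient of an arbitrary irreducible module, and let $n$ be the order of the centre of $G$. The power $y^n$, taken in $\mathcal A$, lies in $\CC[G_{\ad}]\otimes\OO_F$. Hence $\|f(y)^n\|\le1$. The norm on $F_{\delta'}[G']$ is multiplicative, because $\CC[G']$ is a domain. So $\|f(y)\|\le1$, and $f(\mathcal A)\subset\mathcal A'$.

\smallskip
\textit{Step 4. Dequantization.} Let $I\subset\mathcal A$ be the kernel of the counit. We claim that a functional $u:\mathcal A\to\OO_F$ belongs to $U_\delta$ if and only if $\sup|u(I^k)|\to0$ as $k\to\infty$. Elements of $U_\delta$ have this property, because $(\mathrm{id}-\varepsilon)^{\otimes k}\Delta^{(k)}(u)\to0$ in any quantum group \cite[Section 4]{EE}. Conversely, suppose that $u$ has it. Then its reduction $\bar u$ kills a power of the augmentation ideal of $\CC[G]$, so $\bar u\in U(\g)$. The functional $(u-\bar u)/\pi$ has the property again, and iteration gives $u\in U(\g)[[\pi]]$.

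By Step 3 and the claim, $f^*$ restricts to a morphism of quantum groups $U'\to U_\delta$. By (Q1) it equals $\widehat Q(\varphi)$ for a Lie bialgebra map $\varphi:\g'(\OO_F)\to\g(\OO_F)$. The pull-back of a faithful $G$-module along $\varphi$ is isomorphic to its pull-back along $f^*$, which is a $G'$-module. Thus $\varphi$ integrates to a homomorphism $G'\to G$, and $f=\varphi^\sharp$.
\end{proof}

The theorem applies equally over each $F$, since $F$ is a field of Laurent series.

\begin{cor}\label{forms}
Let $A$ be a Hopf $\KK$-algebra such that $A\otimes\Kb\cong F_\delta[G]\otimes_F\Kb$ for a small pair $(G,\delta)$ over $F$. Then $A\cong\KK_{\delta_1}[G_1]$ for a $\KK$-form $(G_1,\delta_1)$ of this pair, unique up to isomorphism.
\end{cor}

\begin{proof}
Since $F_\delta[G]$ is finitely generated, we may assume that the isomorphism is defined over $F$. Then $\Gal(F/\KK)$ acts semilinearly on $F_\delta[G]$ with invariants $A$. By Theorem \ref{main}, this action is the pull-back of functions along a descent datum on $(G,\delta)$. The datum is effective because $G$ is affine. Uniqueness also follows from Theorem \ref{main}.
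\end{proof}

\section{Intrinsic description of the algebras $\KK_\delta[G]$}

For a Hopf algebra $A$, let $\Delta:A^*\to(A\otimes A)^*$ be the transpose of the product. A \emph{coquasitriangular structure} is an invertible $R\in(A\otimes A)^*$ such that
\[
R\Delta R^{-1}=\Delta^{\mathrm{op}},\qquad(\Delta\otimes1)R=R_{13}R_{23},\qquad(1\otimes\Delta)R=R_{13}R_{12}.
\]

\begin{thm}\label{image}
The functor $(G,\delta)\mapsto\KK_\delta[G]$ is an anti-equivalence from the category of small pairs over $\KK$ to the category of Hopf $\KK$-algebras $A$ for which $\overline A=A\otimes\Kb$ has the following properties.

(a) $\overline A$ is cosemisimple, its only group-like element is $1$, and its only finite-dimensional Hopf subalgebra is $\Kb$.

(b) $\overline A$ is generated as an algebra by the coefficients of a finite-dimensional comodule $V$. It has a coquasitriangular structure $R$ such that, in some basis of $V$, all entries of the operator $R-1$ on $V\otimes V$ have absolute value less than $1$.
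\end{thm}

\begin{proof}
The algebra $F_\delta[G]$ has the same comodules and the same decomposition of tensor products as $F[G]$, which gives (a). Property (b) follows from Lemma \ref{natural}(ii) and (Q2). In view of Theorem \ref{main} and Corollary \ref{forms}, it remains to show that an algebra satisfying (a) and (b) has the form $F_\delta[G]$ over some $F$. We replace $A$ by $A\otimes F$, where $V$, its basis and $R$ are defined over $F$. Let $\Lambda\subset V$ be the lattice spanned by the basis.

\smallskip
\textit{The classical $r$-matrix.} On $V^{\otimes n}\otimes V^{\otimes n'}$ the operator $R$ is a product of operators $R_{ij}$. Hence $R-1$ is small for the evident lattice in $V_m=\bigoplus_{n\le m}V^{\otimes n}$. Let $B_m$ be the image of $A^*$ in $\End(V_m)$. Then $(A^{\otimes k})^*=\varprojlim B_m^{\otimes k}$. So the series $r=D(R-1)$ and $J=J(r)$ define elements of $(A\otimes A)^*$, and $R=J_{21}^{-1}e^{t/2}J$ with $t=r+r^{21}$. Define $\Delta_0=J\Delta J^{-1}$.

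Let $s\in\End(V)^{\otimes2}$ be the image of $r$. Since $R$ satisfies the quantum Yang--Baxter equation, (Q4) gives $\mathrm{CYB}(s)=0$. This equation implies that the tensor factors of $s$ span a Lie subalgebra of $\End(V)$ under which $s+s^{21}$ is invariant \cite[Section 5]{EK1}. Let $\fa$ be its intersection with $\End(\Lambda)$. Then $s\in\pi\,\fa\otimes\fa$, and (Q2) gives a Hopf algebra $(U(\fa),\Delta_s)$ acting on $\Lambda$.

Let $\lambda_n$ be the $n$-th tensor power of this representation. The operators $(\lambda_n\otimes\lambda_{n'})R(s)$ and $R$ on $V^{\otimes n}\otimes V^{\otimes n'}$ are the same product of the $R_{ij}$. Applying the series $D$ on $V_m$, we see that $s$ acts as $r$, and hence $J(s)$ acts as $J$. For both $\Delta_s$ and $\Delta$, the coproduct of an element acts on $V^{\otimes n}\otimes V^{\otimes n'}$ as the element itself acts on $V^{\otimes(n+n')}$. So the identities satisfied by $s$ and $J(s)$ carry over to $r$ and $J$. Namely, $J$ is counital, it satisfies \eqref{twist}, and
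\begin{equation}\label{primitive}
(\Delta_0\otimes1)r=r_{13}+r_{23},\qquad(1\otimes\Delta_0)r=r_{12}+r_{13},\qquad\mathrm{CYB}(r)=0.
\end{equation}

\textit{The group.} The element $R_{21}R=J^{-1}e^tJ$ commutes with the image of $\Delta$. Hence $t$ commutes with the image of $\Delta_0$. The identity $R\Delta R^{-1}=\Delta^{\mathrm{op}}$ now says that $\Delta_0$ is cocommutative.

For $u\in A^*$ put $y=(\Delta_0\otimes1)\Delta_0(u)$ and $y'=(1\otimes\Delta_0)\Delta_0(u)$. Coassociativity of $\Delta$ and \eqref{twist} give $y'=\Phi y\Phi^{-1}$. Moreover, $y$ commutes with $t_{12}$ and $y'$ commutes with $t_{23}$. On $V_m^{\otimes3}$ we therefore have
\[
\|y'-y\|=\|[\Phi,y]\|\le\|[t_{23},y]\|=\|[t_{23},y-y']\|\le\|t\|\,\|y-y'\|.
\]
Since $\|t\|<1$, we get $y=y'$.

Thus $\Delta_0$ is the transpose of a product which makes the coalgebra $A$ a commutative bialgebra $A_0$. The tensor products of comodules over $A$ and over $A_0$ are isomorphic through $J$. So $A_0$ is generated by the coefficients of $V$, and its group-like element $\det V$, being invertible in $A$, is invertible in $A_0$. Hence $G=\mathrm{Spec}\,A_0$ is a closed submonoid of $GL(V)$, and therefore an algebraic subgroup. By (a), $G$ is linearly reductive, has no characters over $\Kb$, and has no finite quotients. So it is connected and semisimple.

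By \eqref{primitive}, $r$ is an $r$-matrix in $\Lie G\otimes\Lie G$. After enlarging $F$, we may assume that $G$ and $V$ come from a complex group and a complex module. Choose $a$ with $|a|<1$ such that $s/a$ is integral for $\Lambda$. Proposition \ref{perturb} in situation (B), with $x=x^0=s/a$, shows that $\delta=\partial r$ is small. The product of $A$ is the transpose of $\Delta_r$, so $A\cong F_\delta[G]$ by Lemma \ref{natural}(ii).
\end{proof}

\section{Classification of quantum groups in Cases I, II and III}

In this section $\g$ is simple and $G$ is simply connected. In Cases II and III, a cobracket on $\g(\KK)$ is conjugate over $\Kb$ to $\partial(\kappa r_{BD})$. Here $\kappa^2\in\KK^*$, and $r_{BD}$ is the Belavin--Drinfeld $r$-matrix \cite{BD} with admissible triple $(\Gamma_1,\Gamma_2,\tau)$ and Cartan part $r_0$. We call $b=(\kappa,\Gamma_1,\Gamma_2,\tau,r_0)$ a \emph{datum} of the cobracket and put
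\[
b^\flat=(-\kappa,\Gamma_2,\Gamma_1,\tau^{-1},r_0^{21}).
\]
The data which occur are determined in \cite{KKPS,KPS}.

\begin{thm}\label{class}
Let $\delta$ and $\delta'$ be small Lie bialgebra structures on $\g(\KK)$, for instance those of two quantum groups.

(i) The Hopf algebras $\KK_\delta[G]$ and $\KK_{\delta'}[G]$ are isomorphic if and only if $\delta'$ is $G_{\ad}(\KK)$-conjugate to the image of $\delta$ under a diagram automorphism.

(ii) Let $N$ be the algebraic group of automorphisms of $(\g(\KK),\delta)$. Then $\KK_\delta[G]$ has automorphism group $N(\KK)$, and its $\KK$-forms are classified by the finite set $H^1(\KK,N/N^0)$.

(iii) In Cases II and III, let $b$ and $b'$ be data of $\delta$ and $\delta'$. Then $\KK_\delta[G]\cong\KK_{\delta'}[G]$ if and only if a diagram automorphism takes $b'$ to $b$ or to $b^\flat$. A cobracket with datum $b$ is small if and only if $\|\kappa r_0\|<1$.
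\end{thm}

\begin{proof}
Part (i) and the first assertion of (ii) follow from Theorem \ref{main}. By Corollary \ref{forms}, the forms are classified by $H^1(\KK,N)$. The field $\KK$ has cohomological dimension $1$. By Steinberg's theorem and its corollaries \cite[III.2]{Se}, connected linear groups over $\KK$ have trivial $H^1$, and $H^1(\KK,N)=H^1(\KK,N/N^0)$. This set is finite because the Galois group is procyclic.

The two $r$-matrices of $\partial(\kappa r_{BD})$ are $\kappa r_{BD}$ and $-\kappa r_{BD}^{21}$. The Chevalley involution takes the second one to the matrix with datum $b^\flat$. By \cite{BD}, the condition in (iii) therefore says that $\delta$ and $\delta'$ are isomorphic over $\Kb$. Suppose that they are. After a diagram automorphism they are conjugate under $G_{\ad}(\Kb)$, and the conjugating elements form a torsor under the centralizer of $\delta$. By \cite[Theorems 1 and 2]{KKPS}, this centralizer is conjugate to the subgroup of the maximal torus on which $\alpha=\tau(\alpha)$ for all $\alpha\in\Gamma_1$. It is connected, since the simple roots are a basis of the character lattice of that torus. So the torsor has a $\KK$-point, and (i) applies.

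If $\|\kappa r_0\|<1$, then $|\kappa|<1$ because $r_0+r_0^{21}$ is a nonzero complex tensor. Hence $\|\kappa r_{BD}\|<1$. Conversely, if the cobracket is small, the eigenvalues of $\kappa r_{BD}$ on $\g\otimes\g$ have absolute value less than $1$. A cocharacter which is strictly monotone along the strings of $\tau$ contracts $r_{BD}$ to $r_0+\sum_{\alpha>0}e_\alpha\otimes e_{-\alpha}$. So these eigenvalues include $\kappa(\alpha\otimes\beta)(r_0)$ for all roots $\alpha,\beta$.
\end{proof}

\begin{ex}
For $sl(2)$, the tensors $\hbar\,h\wedge e$ and $\hbar^2h\wedge e$ give non-isomorphic quantum groups, since only the second is cocommutative modulo $\hbar^2$. The tensors are conjugate by $\mathrm{diag}(\hbar,1)$, so the generic fibres are isomorphic.
\end{ex}

\begin{ex}\label{sl3}
In $sl(3,\KK)$ put $x=\mathrm{diag}(1,\omega,\omega^2)$, where $\omega=e^{2\pi i/3}$, and $y=e_{12}+e_{23}+\hbar e_{31}$. The tensors
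\[
\rho_1=\hbar^2\,x\wedge x^2,\qquad\rho_2=\hbar\,y\wedge y^2
\]
are skew $r$-matrices which vanish modulo $\hbar$. Since $y^3=\hbar$, the matrix $y$ is $SL(3,\Kb)$-conjugate to $\hbar^{1/3}x$, and so $\rho_2$ is conjugate to $\rho_1$. The factors of $\rho_1$ span a split Cartan subalgebra, while those of $\rho_2$ span a non-split one. Hence the two Lie bialgebras are not isomorphic over $\KK$. The generic fibres of the two quantum groups are thus distinct $\KK$-forms of one Hopf algebra. For $\rho_1$ the group $N/N^0$ consists of the six rotations of the root system, so there are exactly six forms.
\end{ex}

\section{Quantum Belavin--Drinfeld cohomologies and the quantization conjecture}

Let $\mathcal G$ be a discrete group with a continuous action of $\Gal(\Kb/\KK)$, and let $C$ be a stable subgroup. Call $X\in\mathcal G$ a cocycle if $X^{-1}\sigma(X)\in C$ for all $\sigma$. Call $X$ and $QXc$ equivalent if $Q$ is Galois invariant and $c\in C$. Let $H(\mathcal G,C)$ be the set of classes. By \cite[I.5.4]{Se},
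\begin{equation}\label{kernel}
H(\mathcal G,C)=\ker\bigl(H^1(\KK,C)\to H^1(\KK,\mathcal G)\bigr).
\end{equation}

Let $L$ be a finite-dimensional complex Lie algebra and $G$ a connected algebraic group with Lie algebra $L$. Let $(U,\Delta)$ be the quantum group of a cobracket $\delta$ on $L(\OO)$ with $\delta\equiv0\pmod\hbar$. The definitions of \cite[Section 9.4]{KKPS} are
\[
H^1_{BD}(G,\delta)=H\bigl(G(\Kb),C(G,\delta)\bigr),\qquad
H^1_{q-BD}(\Delta)=H\bigl((U\otimes_\OO\Kb)^\times,C(\Delta)\bigr).
\]
Here $C(G,\delta)$ is the stabilizer of $\delta$, and $C(\Delta)$ consists of the invertible $P$ such that
\begin{equation}\label{qcent}
(P\otimes P)\,\Delta(P^{-1}uP)\,(P\otimes P)^{-1}=\Delta(u)\qquad\text{for all }u.
\end{equation}
Conjecture 2 of \cite{KKPS} asserts a natural correspondence between these two sets. We understand this to mean a bijection.

\subsection{The conjecture as stated}

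\begin{thm}\label{trivial}
For all $L$ and $\delta$, the set $H^1_{q-BD}(\Delta)$ has one element. Consequently the quantization conjecture is false, both for $SL(3)$ and for $PGL(3)$.
\end{thm}

\begin{proof}
A cocycle $P$ is a unit of $U_F[\pi^{-1}]$ for some $F$, where $U_F=U\otimes_\OO\OO_F$. The reduction $U(L)$ of $U_F$ is a domain whose units are scalars. Hence the units of $U_F[\pi^{-1}]$ form the group $F^*(1+\pi U_F)$. Scalars lie in $C(\Delta)$, so we may assume that $P\in1+\pi U_F$.

The group $C'=C(\Delta)\cap(1+\pi U_F)$ is closed and Galois stable. If $c\in C'$, then $c^s=\exp(s\log c)$ lies in $C'$ for all rational $s$. Indeed, modulo any power of $\pi$, condition \eqref{qcent} for $c^s$ is polynomial in $s$, and it holds for all integers $s$.

Let $n=[F:\KK]$. Suppose that $P$ is Galois invariant modulo $\pi^k$, as it is for $k=1$. The elements $c_\sigma=P^{-1}\sigma(P)$, for $\sigma\in\Gal(F/\KK)$, lie in $C'$ and are congruent to $1$ modulo $\pi^k$. The same is true of $c=\prod_\sigma c_\sigma^{1/n}$, taken in any order, and
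\[
Pc\equiv\frac1n\sum_\sigma\sigma(P)\pmod{\pi^{k+1}}.
\]
So the cocycle $Pc$ is invariant modulo $\pi^{k+1}$. Passing to the limit, we find an invariant element of $PC'$. Thus $P$ is equivalent to $1$.

On the other hand, Example \ref{sl3} shows that $H^1_{BD}(G,\partial\rho_1)$ has more than one element for $G=SL(3)$ and for $G=PGL(3)$.
\end{proof}

\begin{rem}
The description of the units also explains why we use matrix coefficients rather than $U\otimes_\OO\KK$. An element $x$ of $U\otimes_\OO\KK$ lies in $\hbar U$ exactly when $1-\lambda x$ is invertible for all $\lambda\in\OO$. So every isomorphism between two such algebras preserves the lattices, and $U\otimes_\OO\KK$ still determines $U$ itself.
\end{rem}

\subsection{The corrected conjecture}

The algebra $U\otimes_\OO\Kb$ has too few units to contain the gauge group. We repair this by completing it. As in \cite{KKPS}, let the gauge group $G$ be any connected complex reductive group whose Lie algebra has semisimple part $\g$. Put
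\[
\widehat U=\bigcup_FF[G]^*=\bigcup_F\prod_V\End(V(F)),
\]
where $V$ runs over the irreducible $G$-modules. This algebra contains $G(\Kb)$. For small $\delta$ it carries the coproduct $\Delta_\delta=T^{-1}\Delta_0T$. If $\delta$ comes from a quantum group $U$, then $\widehat U$ contains $U\otimes_\OO\Kb$, and $\Delta_\delta$ extends its coproduct.

There are two natural quantum centralizers in $\widehat U^\times$. Let $C_1$ be the group of those $P$ for which the element $F_P=(P\otimes P)\Delta_\delta(P^{-1})$ of \cite{KKPS} equals $1$. Let $C_2$ be the group defined by \eqref{qcent}.

\begin{thm}\label{corrected}
Let $\g$ be semisimple and let $\delta$ be a small Lie bialgebra structure on $\g(\KK)$.

(i) We have $C_1=C(G,\delta)$, and the inclusion $G(\Kb)\subset\widehat U^\times$ induces a bijection
\[
H^1_{BD}(G,\delta)\longrightarrow H(\widehat U^\times,C_1).
\]

(ii) Let $G$ be semisimple, and let $Z$ be the centre of $\widehat U^\times$. Then $C_2=Z\cdot C(G,\delta)$, and there is a canonical bijection $H(\widehat U^\times,C_2)\cong H^1_{BD}(G_{\ad},\delta)$.
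\end{thm}

\begin{proof}
(i) If $X\in C(G,\delta)$, then $X\otimes X$ commutes with every term of $T(\delta)$. Hence $\Delta_\delta(X)=X\otimes X$.

Conversely, let $P\in C_1$, and let $r$ be an $r$-matrix for $\delta$. Lemma \ref{natural}(ii) extends to $\widehat U$, since $\g$ and the centre of $G$ generate the image of $\widehat U$ in every $G$-module. So $P_1=wPw^{-1}$ satisfies $\Delta_r(P_1)=P_1\otimes P_1$. It follows that $P_1\otimes P_1$ commutes with $R(r)$. On each $G$-module, conjugation by $P_1$ then fixes every monomial in $R(r)-1$. By Lemma \ref{inverse} it fixes $r$, and hence $J(r)$. Therefore $\Delta_0(P_1)=P_1\otimes P_1$, which means that $P_1\in G(\Kb)$. Since $P_1$ fixes $r$, it commutes with $w(r)$. Thus $P=P_1\in C(G,\delta)$.

We have $H^1(\KK,G)=1$ by Steinberg's theorem. We also have $H^1(\KK,\widehat U^\times)=1$, by Hilbert's Theorem 90 applied to each factor $GL(V(F))$. By \eqref{kernel}, the map $X\mapsto X^{-1}\sigma(X)$ identifies both sets with $H^1(\KK,C(G,\delta))$.

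(ii) By (i), $Z\cdot C(G,\delta)\subset C_2$. If $P\in C_2$, then $\Ad P$ is the transpose of a Hopf algebra automorphism of $F_\delta[G]$. By Theorem \ref{main}, it comes from an automorphism of $(G,\delta)$. This automorphism fixes the isomorphism class of every module, so it is inner. Hence $P\in Z\cdot C(G,\delta)$, and we obtain a central extension
\[
1\longrightarrow Z\longrightarrow C_2\longrightarrow C(G_{\ad},\delta)\longrightarrow1.
\]
Here $Z=\bigcup_F\prod_VF^*$. Hilbert's Theorem 90 and the vanishing of the Brauer group of $\KK$ give $H^1(\KK,Z)=H^2(\KK,Z)=1$. So $H^1(\KK,C_2)\to H^1(\KK,C(G_{\ad},\delta))$ is bijective, and \eqref{kernel} completes the proof.
\end{proof}

The theorem includes the twisted cohomologies of Case III. Indeed, a non-empty twisted cohomology is the set of gauge classes of $\KK$-rational cobrackets in one $G(\Kb)$-orbit. It therefore equals $H^1_{BD}(G,\delta)$ for any such cobracket $\delta$, and this set is unchanged when $\delta$ is multiplied by a power of $\hbar$.

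Theorem \ref{trivial} decides the original conjecture for every $L$: it holds exactly when $H^1_{BD}(G,\delta)$ is trivial. The corrected form is proved here for semisimple Lie algebras only, because the definition of the coproduct on $\widehat U$ relies on Lemma \ref{natural}.

\begin{thebibliography}{99}

\bibitem{AP} Alsaody, S., Pianzola, A.: On the classification of Lie bialgebras by cohomological means. arXiv:1810.05288.

\bibitem{BD} Belavin, A., Drinfeld, V.: Triangle equations and simple Lie algebras. Soviet Sci. Rev. Sect. C \textbf{4} (1984), 93--165.

\bibitem{Br} Braverman, A.: On embeddings of quantum groups. C. R. Acad. Sci. Paris S\'er. I \textbf{319} (1994).

\bibitem{D1} Drinfeld, V.: Quantum groups. Proceedings of the ICM (Berkeley, 1986), 798--820.

\bibitem{D2} Drinfeld, V.: Quasi-Hopf algebras. Leningrad Math. J. \textbf{1} (1990), 1419--1457.

\bibitem{EE} Enriquez, B., Etingof, P.: On the invertibility of quantization functors. J. Algebra \textbf{289} (2005). Numbering as in arXiv:math/0306212.

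\bibitem{EG} Etingof, P., Gelaki, S.: On cotriangular Hopf algebras. Amer. J. Math. \textbf{123} (2001), 699--713.

\bibitem{EK1} Etingof, P., Kazhdan, D.: Quantization of Lie bialgebras, I. Selecta Math. \textbf{2} (1996), 1--41.

\bibitem{EK2} Etingof, P., Kazhdan, D.: Quantization of Lie bialgebras, II. Selecta Math. \textbf{4} (1998), 213--231. Numbering as in arXiv:q-alg/9701038.

\bibitem{Ge} Gelaki, S.: Twisting of affine algebraic groups, III. arXiv:2610.29948.

\bibitem{J} Jimbo, M.: A $q$-difference analogue of $U(\g)$ and the Yang--Baxter equation. Lett. Math. Phys. \textbf{10} (1985), 63--69.

\bibitem{KKPS} Kadets, B., Karolinsky, E., Pop, I., Stolin, A.: Classification of quantum groups and Belavin--Drinfeld cohomologies. Comm. Math. Phys. \textbf{344} (2016). Numbering as in arXiv:1303.4046.

\bibitem{KKPS2} Kadets, B., Karolinsky, E., Pop, I., Stolin, A.: Classification of quantum groups and Belavin--Drinfeld cohomologies for orthogonal and symplectic Lie algebras. arXiv:1502.00403.

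\bibitem{KPS} Karolinsky, E., Pianzola, A., Stolin, A.: Classification of quantum groups via Galois cohomology. Comm. Math. Phys. \textbf{377} (2020), 1099--1129.

\bibitem{KN} Kempf, G., Ness, L.: The length of vectors in representation spaces. Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

\bibitem{Lu} Luna, D.: Adh\'erences d'orbite et invariants. Invent. Math. \textbf{29} (1975), 231--238.

\bibitem{Mu} Mumford, D.: Stability of projective varieties. Enseign. Math. \textbf{23} (1977), 39--110.

\bibitem{NT} Neshveyev, S., Tuset, L.: Autoequivalences of the tensor category of $U_q\g$-modules. Int. Math. Res. Not. (2012).

\bibitem{PS} Pianzola, A., Stolin, A.: Belavin--Drinfeld quantum groups and Lie bialgebras: Galois cohomology considerations. arXiv:1605.09708.

\bibitem{Se} Serre, J.-P.: Galois Cohomology. Springer, 1997.

\end{thebibliography}

\end{document}
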